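# Mirrors of all Kleinian resolutions: preprojective algebras as wrapped Fukaya categories in the optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydholm realised the preprojective algebra of type Ãₙ as a partially wrapped Fukaya category in dimension four, and asked about types D and E. We realise the 2-Calabi–Yau Ginzburg algebra of every connected loop-free quiver with at least one arrow, over ℤ, by an explicit Weinstein pair of dimension six. In particular, every Kleinian resolution of type D or E is mirror to ℂ²×ℂ* with a stop. We also show that six is optimal over ℤ: among non-Dynkin quivers, only type Ãₙ occurs in dimension at most four.

## 1. Introduction

Quivers are finite, connected and without loops, and have at least one arrow. Paths compose from right to left, and gradings are homological.

The Ginzburg algebra $\mathcal G_R(Q)$ over a ring $R$ is the dg path algebra with arrows $a,a^*$ of degree 0 for $a\in Q_1$, loops $\zeta_i$ of degree 1 for $i\in Q_0$, and differential
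$$d\zeta_i=\rho_i:=\sum_{s(a)=i}a^*a-\sum_{t(a)=i}aa^* .$$
It is independent of the orientation of $Q$ and isomorphic to its opposite. Its zeroth homology is the preprojective algebra $\Pi_R(Q)$. If $Q$ is not Dynkin, then over any field $\Pi(Q)$ is Koszul [EE], and so $\mathcal G(Q)\to\Pi(Q)$ is a quasi-isomorphism.

A *Weinstein pair* $(X,F)$ is a Weinstein manifold with a Weinstein hypersurface at infinity, used as a stop. A *grading* is a trivialisation of $(\det_{\mathbb C}TX)^{\otimes2}$, together with the usual orientation data. Equivalences of categories are dg equivalences, linear over the coefficient ring.

### Previous results

* Rydholm [Ry, Theorem 4.3.3] proved that the $A_n$ Milnor fibre, with a divisor removed and a stop added, has derived wrapped Fukaya category $D^b(\Pi(\tilde A_n))$. This is the derived category of the minimal resolution of $\mathbb C^2/\mathbb Z_{n+1}$. The resolution is toric, so it also has a mirror by [Ku, GPS2]. Types D and E are posed as a problem in [Ry, §1.3].
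* Plumbings of copies of $T^*S^2$ give derived *multiplicative* preprojective algebras (Etgü–Lekili [EL2]). For Dynkin quivers, their comparison with the additive algebras depends on the characteristic [EL1, Ka].
* For $m\ge3$, plumbings of copies of $T^*S^m$ give the $m$-Calabi–Yau Ginzburg algebras (Karabas–Lee [KL]; see also [Ry, §4.4]). These have a different grading and do not describe the Kleinian resolutions.
* Hong–Lau–Tan [HLT] obtain the *completion* of $\mathcal G(Q)$ at the arrow ideal as a localised mirror of a compact Lagrangian.

To my knowledge, the uncompleted algebra $\Pi(Q)$ has not been realised as a wrapped Fukaya category in types D̃ and Ẽ or for wild quivers.

### New results

**Theorem A.** For every quiver $Q$ there is an explicit graded Weinstein pair $(X_Q,F_Q)$ of real dimension six such that
$$\operatorname{Perf}\mathcal W(X_Q,F_Q;\mathbb Z)\simeq\operatorname{Perf}\mathcal G_{\mathbb Z}(Q).$$
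If $Q$ is a tree, then $X_Q=\mathbb C^2\times\mathbb C^*$.

Extending scalars and applying the derived McKay correspondence [KV, CBH] gives the following.

**Corollary.** Let $G\subset SU(2)$ be a non-cyclic finite group with affine quiver $Q$, and let $Y_G$ be the minimal resolution of $\mathbb C^2/G$. Then
$$\operatorname{Perf}\mathcal W(\mathbb C^2\times\mathbb C^*,F_Q;\mathbb C)\simeq D^b(\Pi_{\mathbb C}(Q))\simeq D^b\operatorname{Coh}(Y_G).$$

One might expect the mirror of a complex surface to have real dimension four. Over $\mathbb Z$ this is impossible for these surfaces.

**Theorem B.** For a non-Dynkin quiver $Q$, the following are equivalent.

1. $Q$ has type $\tilde A_n$.
2. Some graded Weinstein pair of dimension at most four has $\operatorname{Perf}\mathcal W(X,F;\mathbb Z)\simeq\operatorname{Perf}\mathcal G_{\mathbb Z}(Q)$.
3. Some graded Weinstein pair of dimension at most four has $\operatorname{Perf}\mathcal W(X,F;\Bbbk)\simeq\operatorname{Perf}\Pi_\Bbbk(Q)$, for some field $\Bbbk$ of characteristic 2.

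So in types D̃ and Ẽ, and for all wild quivers, the least dimension of an integral realisation is exactly six. Theorem B does not exclude a four-dimensional realisation valid only over $\mathbb C$; I do not settle that question.

For Theorem A we build a model of the 3-Calabi–Yau Ginzburg algebra in which the weight of the starred arrows is a winding number. Changing the symplectic grading by that winding number gives the 2-Calabi–Yau algebra. For Theorem B we lift the relative Calabi–Yau class of a four-dimensional pair to algebraic K-theory, which forces a certain 2-form to be fixed by the Cartier operator.

## 2. Facts about wrapped Fukaya categories

Module categories, limits, colimits and tensor products are derived. We use the following results of Ganatra, Pardon and Shende.

**(W1)** [GPS1] Stopping at a Liouville hypersurface is equivalent to stopping at its core. The category is invariant under isotopy of Liouville hypersurfaces. For Weinstein pairs it is also invariant under product with $T^*[0,1]$.

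**(W2)** [GPS1] Removing a Legendrian part of a stop is the quotient by its linking discs. In particular, let $M$ be a compact manifold with boundary. The sector $T^*M$ is a Weinstein manifold $X$ stopped at $\partial M$, and removing this stop is the quotient by the cotangent fibres near $\partial M$.

**(W3)** [GPS2, Theorems 1.1 and 1.4] For closed subanalytic isotropic $\Lambda\subset S^*M$,
$$\operatorname{Perf}\mathcal W(T^*M,\Lambda)^{op}\simeq \operatorname{Sh}_\Lambda(M)^c,$$
and cotangent fibres corepresent stalks. More generally, for a stopped Weinstein manifold or sector with subanalytic isotropic relative core and any stable polarisation, the opposite of $\operatorname{Perf}\mathcal W$ is the category of compact microlocal sheaves on the relative core. The polarisation twists both sides. By [GPS2, §2], "subanalytic" may be replaced by "definable" in an analytic-geometric category. We use $\mathbb R_{\mathrm{an,exp}}$.

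We need one specific twist. Let $M=B\times S^1$. Stabilise the vertical polarisation by a real line in $\mathbb C$ that makes a half-turn along $S^1$. A loop of Maslov index $\pm1$ acts on microlocal sheaves as the shift by $\pm1$ [NS]. So the twisted sheaves in (W3) are sheaves $\mathcal F$ on $B\times\mathbb R$ with an isomorphism between the unit translate of $\mathcal F$ and $\mathcal F[\pm1]$. The two directions of the half-turn give the two signs.

## 3. Construction of the pair

### 3.1 A covered surface

Number the vertices $1,\dots,n$, and orient each arrow from the larger number to the smaller. Thicken $Q$ to a compact oriented surface $B$. It has a disc $D_i$ for each vertex. For each arrow $e:i\to j$ it has a positively oriented band $[-1,1]_s\times[-1,1]_t$, attached to $D_i$ at $s=-1$ and to $D_j$ at $s=1$.

Define an open cover $U_0,\dots,U_n$ of $B$. On the band of $e:i\to j$, put
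$$U_0=\{|t|>\tfrac14\},\qquad U_i=\{s<\tfrac12-2t^2\},\qquad U_j=\{s>-\tfrac12+2t^2\}.$$
Over $D_i$, continue $U_0$ as a collar of $\partial B$, and continue $U_i$ as the complement of a thinner closed collar. Thus $U_0$ is a collar of $\partial B$, and the other $U_i$ are discs with closure in the interior. The frontier curves meet transversely and have no triple points.

Apart from $\overline U_0$ itself, the components of the intersections of the closed sets $\overline U_k$ are:

* the disc $\overline U_i$, for each vertex $i$;
* a lens in $\overline U_i\cap\overline U_j$, for each arrow $e:i\to j$;
* a strip in $\overline U_i\cap\overline U_0$, for each *corner* $c$ at $i$, that is, each arc of $\partial B\cap D_i$;
* the two tips $e^\pm$ of each lens, where $\pm t\ge\frac14$, which lie in $\overline U_i\cap\overline U_j\cap\overline U_0$.

All of these are contractible. Put $B_+=\overline U_1\cup\dots\cup\overline U_n$.

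After a small perturbation, $U_k=\{u_k>0\}$ for analytic functions $u_k$ with 0 as a regular value. Multiplying the $u_k$ by a large constant, we may assume:

* the sets $\{u_k>2\}$ cover $B$;
* the collars $N_k=\{|u_k|\le3\}$ miss $\partial B$;
* at each point $q$, the covectors $du_k$ with $q\in N_k$ are linearly independent.

### 3.2 The stop

Choose a smooth definable function $\beta\ge0$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. For $\epsilon>0$ so small that $\sum_k\theta_k<1$, set
$$\chi_k=\frac{\beta(u_k)}{\sum_l\beta(u_l)},\qquad \theta_k=\epsilon\max(u_k,0)^2,\qquad \phi_k=\theta_k+\chi_k\Big(1-\sum_l\theta_l\Big).$$
The $\phi_k$ form a $C^1$ partition of unity. The function $\phi_k$ is positive exactly on $U_k$, and equals $\theta_k$ where $u_k<1$.

For $m\in\mathbb Z$, let $\bar m\in\{0,\dots,n\}$ be its residue modulo $n+1$. Define $g_m:B\to\mathbb R$ by
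$$g_0=0,\qquad g_{m+1}=g_m+\phi_{\bar m}.$$
Then $g_{m+n+1}=g_m+1$. The graphs cut $B\times\mathbb R$ into *layers*
$$R_m=\{(q,z):g_m(q)\le z<g_{m+1}(q)\}.$$
The layer $R_m$ fibres over $U_{\bar m}$ with fibre a half-open interval.

Let $M=B\times\mathbb R/\mathbb Z$. Regard $T^*B\times\mathbb R/\mathbb Z$, with contact form $dz-p\,dq$, as an open subset of $S^*M$. Put
$$\Lambda^+=\bigcup_m\{(q,dg_m(q),g_m(q)):q\in B\},\qquad \Lambda=\Lambda^+|_{B_+}.$$
The set $\Lambda$ is compact, definable and isotropic, and lies over the interior of $M$.

Let $X_Q$ be the Weinstein manifold associated with $T^*M$ in (W2). It is the product of $\mathbb C^*$ with the subcritical manifold associated with $T^*B$. If $Q$ is a tree, then $B$ is a disc and $X_Q=\mathbb C^2\times\mathbb C^*$.

**Lemma 1.** The set $\Lambda$ is the core of a Liouville hypersurface. This hypersurface is isotopic, through Liouville hypersurfaces, to a Weinstein hypersurface $F_Q$.

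*Proof.* **A vector field.** Choose a metric on $B$ for which, at each $q$, the $du_k$ with $q\in N_k$ are orthonormal. Choose a smooth function $\mu$ supported in $(-1,1)$, with $\mu(t)=t/2$ near 0 and $|\mu'|\le\frac12$. Put
$$\psi=\sum_k\int_0^{u_k}\mu,\qquad \nu=\nabla\psi .$$
Then $\nu(u_k)=\mu(u_k)$ on $N_k$. We have
$$\operatorname{Hess}\psi=\sum_k\big(\mu'(u_k)\,du_k^2+\mu(u_k)\operatorname{Hess}u_k\big),$$
so taking $\sup|\mu|$ small gives $\|\nabla\nu\|\le\frac23$.

By construction $\nu(\chi_k)=0$. Also $\theta_k-\nu(\theta_k)$ vanishes near $\{u_k\le0\}$, and is therefore smooth. Hence each function
$$\hat g_m=g_m-\nu(g_m)$$
is smooth. If $g_m(q)=g_{m'}(q)$, then all the intervening $\phi_k$ vanish at $q$, so $\hat g_m=\hat g_{m'}$ near $q$.

**The hypersurface.** The smooth hypersurface $H_m=\{z=\hat g_m(q)+p(\nu)\}$ contains the $m$-th sheet of $\Lambda^+$. Wherever two sheets meet, the corresponding hypersurfaces agree locally. So for small $\eta$, the tubes $\{|p-dg_m|<\eta\}\subset H_m$ together form an embedded hypersurface $H$.

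The contact form restricts on $H$ to a primitive of $dq\wedge dp$. Its Liouville field $Z$ is given by
$$\dot q=\nu,\qquad \nabla_t\,p=p-p\circ\nabla\nu-d\hat g_m. \tag{1}$$
Away from the frontier curves, $p=dg_m$ solves (1). These curves are $\nu$-invariant, so by continuity each sheet is $Z$-invariant.

By (1), $|p-dg_m|$ decays exponentially under the backward flow. The backward flow of $\nu$ preserves $B_+$ and, for small $\eta'$, contracts the neighbourhood $\{\max_{k\ge1}u_k\ge-\eta'\}$ onto it. So $\Lambda$ is a compact invariant set which is asymptotically stable for $-Z$. By the converse Lyapunov theorem [Wi], it has a compact neighbourhood $F\subset H$ inside its basin, with $Z$ pointing outwards along the smooth boundary. This is a Liouville domain with core $\Lambda$.

**The Weinstein property.** Take a Morse function $\psi'$ that is $C^2$-close to $\psi$. In the equations of the $H_m$, move $\nu$ linearly to $\nu'=\nabla\psi'$, keeping the $\hat g_m$ fixed. Embeddedness and outward transversality are open conditions, so this is an isotopy of Liouville hypersurfaces.

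The final Liouville field $Z'$ satisfies $Z'\psi'=|\nu'|^2$. Over a critical point $q_0$ of $\psi'$, on each local branch, $Z'$ is an expanding affine field on the fibre, with a unique zero $p_0$. Near that fibre there are constants $c,C>0$ with
$$Z'\psi'\ge c|q-q_0|^2,\qquad Z'|p-p_0|^2\ge c|p-p_0|^2-C|q-q_0|^2 .$$
Add to $\psi'$ small multiples of the functions $|p-p_0|^2$, cut off in $q$. The result is a Morse Lyapunov function for $Z'$. ∎

## 4. Proof of Theorem A

Grade $X_Q$ by the half-turn polarisation of §2; the direction is fixed in §4.1. By Lemma 1 and (W1)–(W3), $\operatorname{Perf}\mathcal W(X_Q,F_Q)^{op}$ is the category of compact objects of
$$\mathcal S=\{\text{twisted sheaves in }\operatorname{Sh}_\Lambda(M)\text{ that vanish near }\partial M\}.$$
It suffices to prove that $\mathcal S\simeq\operatorname{Mod}\mathcal G_{\mathbb Z}(Q)$.

### 4.1 Local description

**Lemma 2.** A twisted sheaf lies in $\mathcal S$ if and only if it is locally constant on every layer and vanishes on the layers with $\bar m=0$.

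*Proof.* Suppose $\mathcal F$ has microsupport at infinity in $\Lambda^+$. Then it is locally constant on the interior of each layer. Let $x\in R_m$ lie on the lower wall $z=g_m$. The covector $d(g_m-z)$ is not in the microsupport, so
$$(R\Gamma_{\{z\le g_m\}}\mathcal F)_x=0.$$
Thus, on $R_m$, the sheaf $\mathcal F$ agrees with the direct image of its restriction to the interior of $R_m$. So it is locally constant on $R_m$. Every component of $U_0$ meets $\partial B$, so a sheaf in $\mathcal S$ vanishes on the layers with $\bar m=0$.

Conversely, a sheaf that is locally constant on the layers is locally a finite iterated cone of constant sheaves on closed sets $\{z\ge g_m\}$. Since $g_m$ is $C^1$, these have microsupport at infinity in $\Lambda^+$. If the sheaf also vanishes on the layers with $\bar m=0$, then it is supported over $B_+$, and so lies in $\mathcal S$. ∎

Triangulate $B$ so that every $\overline U_k$ is a subcomplex. For a simplex $\sigma$, let $O_\sigma$ be its open star, and put
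$$I(\sigma)=\{k:\sigma\subset\overline U_k\},\qquad \tilde I(\sigma)=\{m\in\mathbb Z:\bar m\in I(\sigma)\}.$$
The layer index is a map $\ell:O_\sigma\times\mathbb R\to\tilde I(\sigma)$. It is continuous when the down-sets of $\tilde I(\sigma)$ are declared open.

**Lemma 3.** Pullback along $\ell$ identifies $\operatorname{Fun}(\tilde I(\sigma)^{op},\operatorname{Mod}\mathbb Z)$ with the category of sheaves on $O_\sigma\times\mathbb R$ that are locally constant on the layers.

*Proof.* Some $U_k$ contains $O_\sigma$. Exhaust $O_\sigma\times\mathbb R$ by the open slabs $\{g_{m_0}<z<g_{m_1+1}\}$ with $\bar m_0=\bar m_1=k$. It suffices to treat one slab.

At most two frontier curves meet $O_\sigma$, and they divide it as coordinate axes divide the plane. So any non-empty union of sets $U_l\cap O_\sigma$ is contractible. For indices $m'\le m$ occurring in the slab, the set $\{m'\le\ell\le m\}$ fibres in intervals over such a union. It is therefore contractible.

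It follows that the unit $\mathrm{id}\to\ell_*\ell^*$ is an isomorphism on constant diagrams supported on $\{m\ge m'\}$. These diagrams generate under finite cones, so $\ell^*$ is fully faithful. Each layer is contractible, so their pullbacks generate all sheaves that are locally constant on the layers. ∎

These equivalences commute with translation and with restriction to smaller stars.

Twisted periodic diagrams indexed by $\mathbb Z^{op}$ are representations of the graded cyclic quiver
$$n\to n-1\to\dots\to1\to0\to n,$$
in which the last arrow has degree $\pm1$ and the others have degree 0. **Choose the direction of the half-turn so that this degree is $-1$.**

For $I\subset\{0,\dots,n\}$, take the full subcategory on $I$ of the $\mathbb Z$-linear path category of this quiver. It is again the path category of a cyclic quiver. If $0\in I$, delete the vertex 0 and its adjacent arrows. Call the result $\mathcal P_I$. These categories are strictly functorial in $I$.

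By Lemmas 2 and 3 and descent,
$$\mathcal S\simeq\lim_\sigma\operatorname{Mod}\mathcal P_{I(\sigma)}. \tag{2}$$

### 4.2 Reduction to a small diagram

Let $J$ be the poset of the components listed in §3.1, ordered by reverse inclusion. The associated categories $\mathcal P_I$ are as follows.

| Element of $J$ | Category |
|---|---|
| vertex $i$ | free on a loop $y_i$ of degree $-1$ |
| corner $c$ at $i$ | $\mathbb Z$, with $y_i\mapsto0$ |
| arrow $e:i\to j$ | free on $a:i\to j$ of degree 0 and $b:j\to i$ of degree $-1$, with $y_i\mapsto ba$ and $y_j\mapsto ab$ |
| tip $e^\pm$ | free on $a$, with $b\mapsto0$ |

The elements below $e^\pm$ are $e,i,j$ and the two adjacent corners, $c_\pm$ at $i$ and $c'_\pm$ at $j$.

A simplex not contained in $B_+$ contributes the zero category to (2), and so do all its cofaces. Such simplices may be omitted. Send each remaining simplex to the component of $\bigcap_{k\in I(\sigma)}\overline U_k$ containing it. This defines a functor to $J^{op}$.

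The comma category of this functor over an element of $J$ is the face poset of the corresponding component, which is contractible. By Quillen's Theorem A the functor is initial. Hence
$$\mathcal S\simeq\lim_{J^{op}}\operatorname{Mod}\mathcal P\simeq\operatorname{Mod}\big(\operatorname{hocolim}_J\mathcal P\big).$$

### 4.3 The homotopy colimit

We construct a cofibrant replacement of the diagram $\mathcal P$. Assign generators to the elements of $J$ as follows.

* To a vertex $i$, assign the object $i$ and the closed loop $y_i$.
* To a corner $c$ at $i$, assign $x_c$ with $dx_c=y_i$.
* To an arrow $e:i\to j$, assign the closed arrows $a,b$, and loops $h,h'$ with
$$dh=y_i-ba,\qquad dh'=y_j-ab.$$
* To a tip $e^\pm$, assign $v_\pm,r_\pm,r'_\pm$ with
$$dv_\pm=b,\qquad dr_\pm=x_{c_\pm}-h-v_\pm a,\qquad dr'_\pm=x_{c'_\pm}-h'-av_\pm .$$

Here $x_c,h,h',v_\pm$ have degree 0, and $r_\pm,r'_\pm$ have degree 1. Substitution shows that $d^2=0$.

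For $\alpha\in J$, let $\tilde{\mathcal P}_\alpha$ be the semi-free dg category on the generators assigned to the elements $\le\alpha$. This diagram is built by attaching free cells, so it is projectively cofibrant.

Sending all the $x,h,h',v,r,r'$ to zero defines a map of diagrams $\tilde{\mathcal P}\to\mathcal P$. It is a quasi-equivalence at every element, by cancelling pairs of generators:

* at a corner, cancel $(x_c,y_i)$;
* at an arrow, cancel $(h,y_i)$ and $(h',y_j)$;
* at a tip, cancel $(r_\pm,x_{c_\pm})$, $(r'_\pm,x_{c'_\pm})$, $(h,y_i)$, $(h',y_j)$ and $(v_\pm,b)$.

Therefore $\operatorname{hocolim}_J\mathcal P$ is the semi-free dg category $\mathcal T$ on all the generators.

For each arrow $e$, put
$$a^*=v_+-v_-,\qquad w_e=r_--r_+,\qquad w'_e=r'_+-r'_- .$$
Then $da^*=0$, and
$$dw_e=x_{c_-}-x_{c_+}+a^*a,\qquad dw'_e=x_{c'_+}-x_{c'_-}-aa^* .$$

Go anticlockwise around a vertex disc. At the source of $e$ we cross the band from $c_-$ to $c_+$. At the target we cross it from $c'_+$ to $c'_-$. So in both formulas the linear term is the preceding corner minus the following corner. These terms telescope around each vertex. Hence
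$$\zeta_i=\sum_{s(e)=i}w_e+\sum_{t(e)=i}w'_e\qquad\text{satisfies}\qquad d\zeta_i=\rho_i .$$

At a vertex $i$ of valence $d$, list the corners cyclically as $c_1,\dots,c_d$. Let $w_p$ be the generator $w_e$ or $w_e'$ lying between $c_p$ and $c_{p+1}$. Then $\mathcal T$ is freely generated by the $a,a^*,\zeta_i$, together with the pairs
$$(v_-,b),\quad(r_-,h),\quad(r'_-,h')$$
for each arrow, and the pairs
$$(x_{c_1},y_i),\quad(w_p,x_{c_{p+1}})\quad(1\le p<d)$$
for each vertex.

Replace the second member of each pair by the differential of the first. This is a triangular change of generators with diagonal coefficients $\pm1$. It exhibits $\mathcal T$ as the free product of $\mathcal G_{\mathbb Z}(Q)$ with the tensor category of a contractible complex. So $\mathcal G_{\mathbb Z}(Q)\to\mathcal T$ is a quasi-equivalence, and Theorem A follows. ∎

## 5. Proof of Theorem B

**(1) ⇒ (2).** This is the known toric case, and §§3–4 also prove it over $\mathbb Z$. Take $B=S^1$, covered by $n+1$ arcs with consecutive overlaps and no triple overlaps. Use the stop $\Lambda^+$ for $T^*(B\times S^1)$, with no twist and no vanishing layers.

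The poset $J$ now consists only of vertices and edges. The colimit has generators $y_i,a,b$ of degree 0 and $h,h'$ of degree 1. Cancel each $y_i$ against one of its two homotopies. This leaves one generator of degree 1 at each vertex, whose differential is the difference of the two 2-cycles there. The result is $\mathcal G_{\mathbb Z}(\tilde A_n)$.

**(2) ⇒ (3).** Extend scalars.

**(3) ⇒ (1).** This occupies the rest of the section. By (W1) we may assume $\dim X=4$. We may also assume that $\Bbbk$ is algebraically closed. Write $\Pi=\Pi_\Bbbk(Q)$.

### 5.1 The Calabi–Yau class comes from K-theory

In this subsection the coefficients are $\mathbb F_2$, so orientation data play no role. The manifold $X$ has the homotopy type of a 2-complex, and the fibre of $\det^2:U(2)/O(2)\to S^1$ is $S^2$. So every grading of $X$ comes from a polarisation.

We use three further results. They are combined in a similar way in [BC, Sh].

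* **Arborealisation** [AEN, Theorem 1.5 and Remark 1.6(3)]. After a homotopy, and after enlarging the stop by the ribbon of a smooth Legendrian, a polarised Weinstein pair has an arboreal relative skeleton $L$. Its boundary $\partial L$ is the core of the enlarged stop.
* **Local categories** [N]. On an arboreal skeleton, the costalks of the cosheaf of compact microlocal sheaves are the perfect categories of tree quivers. For a two-dimensional skeleton the trees have at most three vertices, so they have type A.
* **Local-to-global Calabi–Yau structures** [ST, §§1.2 and 1.4]. Over a field $k$, the obstruction to orienting an arboreal space lies in $H^1(L;k^\times)$. An orientation is a class in the cosheafified negative cyclic homology. Its image under the local-to-global map is a relative left Calabi–Yau structure, in the sense of [BD], on the functor from the boundary category.

Since $\mathbb F_2^\times$ is trivial, the obstruction vanishes. Triangulate $(L,\partial L)$, let $\mathcal A_\sigma$ be the costalks, and put
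$$\mathcal A=\operatorname{colim}_{\sigma\subset L}\mathcal A_\sigma,\qquad \mathcal B=\operatorname{colim}_{\sigma\subset\partial L}\mathcal A_\sigma .$$
Write $HH(\mathcal A,\mathcal B)$ for the cofibre of $HH(\mathcal B)\to HH(\mathcal A)$, and similarly for K-theory. Write $\mathcal A^!$ for the bimodule dual of the diagonal. Together with (W2) and (W3), the three results give:

**(a)** Up to idempotent completion, $\operatorname{Perf}\mathcal W(X,F)^{op}$ is a Verdier quotient of $\mathcal A$.

**(b)** There is a class $\xi\in HH_2(\mathcal A,\mathcal B)$ inducing an isomorphism
$$\mathcal A^![2]\simeq\operatorname{cone}(\mathcal A\otimes_{\mathcal B}\mathcal A\to\mathcal A).$$

**(c)** The class $\xi$ lies in the image of the assembly map
$$\operatorname{cofib}\big(\operatorname{colim}_{\partial L}HH(\mathcal A_\sigma)\to\operatorname{colim}_{L}HH(\mathcal A_\sigma)\big)\longrightarrow HH(\mathcal A,\mathcal B).$$

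**Lemma 4.** The class $\xi$ is the Dennis trace of a class in $\pi_2(K(\mathcal A,\mathcal B)/2)$.

*Proof.* Hochschild homology takes values in $\mathbb F_2$-modules, so the Dennis trace factors through a natural map $K/2\to HH$.

By Quillen [Qu], $K_0(\mathbb F_2)=\mathbb Z$ and the higher K-groups of $\mathbb F_2$ are finite of odd order. So $K/2\to HH$ is an equivalence on $\operatorname{Perf}\mathbb F_2$. Each $\mathcal A_\sigma$ has a full exceptional collection, so by additivity the map is an equivalence on $\mathcal A_\sigma$.

It is therefore an equivalence on the sources of the assembly maps. Now use (c) and the naturality of assembly. ∎

### 5.2 A central element and a logarithmic form

Extend scalars to $\Bbbk$. Since $Q$ is not Dynkin, $\Pi$ is 2-Calabi–Yau. More precisely, the Hochschild class
$$\Omega=\sum_{a\in Q_1}(1\otimes a^*\otimes a-1\otimes a\otimes a^*),$$
with tensor products over the vertex ring, induces an isomorphism $\Pi^![2]\simeq\Pi$; see [BT].

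By (a) and hypothesis (3), there is a quotient functor $\mathcal A\to\operatorname{Perf}\Pi$. Induction along a quotient functor takes the diagonal bimodule to the diagonal bimodule, and it commutes with duals of perfect bimodules. Put $D=\Pi\otimes_{\mathcal B}\Pi$, and form the triangle
$$D\longrightarrow\Pi\xrightarrow{\ q\ }D' .$$
By (b), the image $\bar\xi\in HH_2(\Pi;D')$ of $\xi$ is an isomorphism $\Pi^![2]\simeq D'$.

The degree-zero bimodule endomorphisms of $\Pi$ form its centre. So there is a central element $f\in\Pi$ such that
$$q=f\cdot(\bar\xi\circ\Omega^{-1}),\qquad\text{and hence}\qquad q_*\Omega=f\bar\xi. \tag{3}$$

Let $E$ be a rational function field over $\Bbbk$. Let $N$ be a finite-dimensional representation of $\Pi$ over $E$ whose only endomorphisms are scalars. Then $f$ acts on $N$ by a scalar $f_N\in E$. The representation defines a functor $\operatorname{Perf}\Pi\to\operatorname{Perf}E$, which takes $\Omega$ to
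$$\omega_N=\sum_{a\in Q_1}\operatorname{tr}(dN_{a^*}\wedge dN_a)\in\Omega^2_{E/\Bbbk}\cong HH_2(E).$$
The last identification is the antisymmetrisation isomorphism of Hochschild–Kostant–Rosenberg, which holds in every characteristic.

**Proposition 5.** If $\omega_N\ne0$, then $f_N\neq0$, and $\omega_N/f_N$ is a finite sum of forms $\frac{du}u\wedge\frac{dv}v$ with $u,v\in E^\times$.

*Proof.* **Step 1: $f_N\ne0$.** We use the ghost argument, as in [Ro]. Let $D_E=E\otimes_{\mathcal B}E$ be the $E$-bimodule induced from $D$, with counit $c:D_E\to E$.

The diagonal bimodule of a colimit of dg categories is the colimit of the induced diagonals. Since $\partial L$ is a graph,
$$D_E=\operatorname{cone}(P_1\to P_0),\qquad P_j=\bigoplus_{\sigma\subset\partial L,\ \dim\sigma=j}E\otimes_{\mathcal A_\sigma}E .$$
Every perfect complex of representations of a type A quiver over $E$ is a sum of shifted interval modules, and is therefore defined over $\Bbbk$. Hence each $P_j$ is a sum of shifts of the free bimodule $E\otimes_\Bbbk E$.

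Derivations $\partial_1,\partial_2$ of $E/\Bbbk$ give bimodule maps $E\to E[1]$. These vanish on homology, so they kill every map from a sum of shifted free bimodules. Thus $\partial_1c$ factors through $P_1[1]$, and so $\partial_2\partial_1c=0$.

On Hochschild homology a derivation acts by contraction. A 2-form killed by all double contractions is zero. Therefore
$$c_*:HH_2(E;D_E)\to HH_2(E)\quad\text{is zero.}$$

If $f_N=0$, then (3) shows that $q$ becomes zero after induction to $E$. The class induced from $\Omega$ then lifts to $HH_2(E;D_E)$. So $\omega_N$ lies in the image of $c_*$ and vanishes, a contradiction.

**Step 2: the form is logarithmic.** Since $f_N\neq0$, equation (3) gives $D\otimes_\Pi N=0$. By adjunction,
$$\operatorname{RHom}_{\mathcal B}(N,N)=\operatorname{RHom}_\Pi(D\otimes_\Pi N,N)=0 .$$
So the composite functor $\mathcal B\to\operatorname{Perf}E$ is zero, and we obtain a map of pairs $(\mathcal A,\mathcal B)\to(\operatorname{Perf}E,0)$. Let $\xi_N\in\Omega^2_{E/\Bbbk}$ be the image of $\xi$. By (3), $\omega_N=f_N\xi_N$.

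By Lemma 4, $\xi_N$ is the trace of a class in $\pi_2(K(E)/2)$. This group equals $K_2(E)/2$, because $E^\times$ has no 2-torsion. By Matsumoto's theorem it is generated by symbols $\{u,v\}$. The trace of $\{u,v\}$ is $\frac{du}u\wedge\frac{dv}v$. ∎

The Cartier operator $C$ on closed forms is additive and fixes $\frac{du}u\wedge\frac{dv}v$. It also satisfies $C(g^2\alpha)=g\,C(\alpha)$. Writing $f_N\omega_N=f_N^2\,(\omega_N/f_N)$, we conclude that $f_N\omega_N$ is closed and that
$$C(f_N\,\omega_N)=\omega_N. \tag{4}$$

### 5.3 Two facts about preprojective algebras

**Lemma 6.** Let $f_2\in\Pi$ be central and homogeneous of path length two. Then $e_if_2=0$ at every vertex $i$ of valence at least three.

*Proof.* Work in the path algebra of the doubled quiver, with $g^{**}=g$. In characteristic 2 we have $\rho_i=\sum_{s(g)=i}g^*g$.

A central element is a combination of closed paths. So we may lift each $e_jf_2$ to
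$$\tilde f_j=\sum c_{g,g'}\,g^*g',$$
summed over parallel arrows $g,g'$ starting at $j$. For each arrow $h:i\to j$, centrality gives
$$h\tilde f_i-\tilde f_jh=u\rho_i+\rho_jv,$$
where $u$ and $v$ are linear combinations of arrows $i\to j$. Let $\lambda_h$ be the coefficient of $h$ in $u$.

Let $g,g'$ be parallel arrows starting at $i$, both different from $h$. The path $hg^*g'$ does not occur in $\tilde f_jh$, because $g'\ne h$. It does not occur in $\rho_jv$, because $g\neq h$. Comparing its coefficients gives
$$c_{g,g'}=\lambda_h\,\delta_{g,g'} .$$

For any two arrows starting at $i$ there is a third, which can serve as $h$. So the off-diagonal coefficients vanish and the diagonal coefficients are all equal. Thus $\tilde f_i\in\Bbbk\rho_i$, which is zero in $\Pi$. ∎

**Lemma 7.** Let $Q'\subset Q$ be a subquiver of extended Dynkin type, not necessarily full. There is a representation $N$ of $\Pi$ over $E=\Bbbk(x,y,\tau)$ such that:

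* $N$ is non-zero at every vertex of $Q'$ and has only scalar endomorphisms;
* every arrow acts by $\tau$ times a matrix over $\Bbbk(x,y)$;
* $\omega_N\ne0$.

*Proof.* Orient $Q$ acyclically. Let $\delta$ be the minimal imaginary root of $Q'$; all its entries are positive. Choose a simple regular representation $A_0$ of $Q'$ of dimension $\delta$. Both $\operatorname{End}(A_0)$ and $\operatorname{Ext}^1(A_0,A_0)$ are one-dimensional.

For any representation $A$ of dimension $\delta$, the spaces $\operatorname{End}(A)$ and $\operatorname{Ext}^1(A,A)$ are the kernel and cokernel of the commutator map
$$\gamma_A:\bigoplus_i\mathfrak{gl}_{\delta_i}\to\operatorname{Rep}(Q',\delta).$$
Choose $A_1\notin\operatorname{im}\gamma_{A_0}$, and put $A=A_0+xA_1$ over $\Bbbk(x)$. By semicontinuity of rank, $\ker\gamma_A$ consists of the scalars and $A_1\notin\operatorname{im}\gamma_A$.

Choose a linear functional $A^*$ over $\Bbbk(x)$ that vanishes on $\operatorname{im}\gamma_A$ and has $\langle A^*,A_1\rangle=1$. By the trace pairing, $A^*$ is a collection of matrices for the starred arrows. Its vanishing on $\operatorname{im}\gamma_A$ is exactly the preprojective relation.

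Let $N=(\tau A,\ \tau yA^*)$, extended by zero to $Q$. The first two properties hold by construction. Finally,
$$\omega_N=d\big(\tau^2y\,dx+\tau y\langle A^*,A\rangle\,d\tau\big),$$
in which $dy\wedge dx$ has coefficient $\tau^2\neq0$. ∎

### 5.4 Conclusion

Suppose that $Q$ is not of type $\tilde A_n$. Being non-Dynkin, it contains an extended Dynkin subquiver $Q'$. Some vertex $i$ of $Q'$ has valence at least three in $Q$. Otherwise $Q'$ would be a cycle, and connectedness would give $Q=Q'$.

Take $N$ from Lemma 7. Grade the differential forms over $\Bbbk(x,y)[\tau^{\pm1}]$ by giving $\tau$ and $d\tau$ weight one. Then $\omega_N$ is non-zero of weight two.

Decompose $f=\sum_jf_j$ by path length. Each $f_j$ is central, and acts on $N$ by a scalar of weight $j$. By Lemma 6, $f_2$ acts by zero at the vertex $i$, where $N$ is non-zero. So its scalar is zero, and $f_N\omega_N$ has no component of weight four.

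The inverse Cartier isomorphism doubles weights. So $C$ kills closed forms of odd weight, and takes closed forms of weight $2j$ to forms of weight $j$. Hence $C(f_N\omega_N)$ has no component of weight two. This contradicts (4), and Theorem B follows. ∎

## References

[AEN] D. Álvarez-Gavela, Y. Eliashberg, D. Nadler, *Positive arborealization of polarized Weinstein manifolds*, arXiv:2011.08962.

[BC] S. Bai, L. Côté, *On the Rouquier dimension of wrapped Fukaya categories and a conjecture of Orlov*, arXiv:2110.10663.

[BD] C. Brav, T. Dyckerhoff, *Relative Calabi–Yau structures*, Compos. Math. 155 (2019).

[BT] R. Berger, R. Taillefer, *Koszul calculus of preprojective algebras*, arXiv:1905.07906.

[CBH] W. Crawley-Boevey, M. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).

[EE] P. Etingof, C.-H. Eu, *Koszulity and the Hilbert series of preprojective algebras*, Math. Res. Lett. 14 (2007).

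[EL1] T. Etgü, Y. Lekili, *Koszul duality patterns in Floer theory*, arXiv:1502.07922.

[EL2] T. Etgü, Y. Lekili, *Fukaya categories of plumbings and multiplicative preprojective algebras*, Quantum Topol. 10 (2019).

[GPS1] S. Ganatra, J. Pardon, V. Shende, *Sectorial descent for wrapped Fukaya categories*, J. Amer. Math. Soc. 37 (2024).

[GPS2] S. Ganatra, J. Pardon, V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, arXiv:1809.08807.

[HLT] H. Hong, S.-C. Lau, J. Tan, *Mirror functor for deformed preprojective algebras*, arXiv:2608.05764.

[Ka] D. Kaplan, *Multiplicative preprojective algebras of Dynkin quivers*, arXiv:2104.08362.

[KL] D. Karabas, S. Lee, *The wrapped Fukaya category of plumbings*, arXiv:2405.10783.

[Ku] T. Kuwagaki, *The nonequivariant coherent-constructible correspondence for toric stacks*, Duke Math. J. 169 (2020).

[KV] M. Kapranov, E. Vasserot, *Kleinian singularities, derived categories and Hall algebras*, Math. Ann. 316 (2000).

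[N] D. Nadler, *Arboreal singularities*, Geom. Topol. 21 (2017).

[NS] D. Nadler, V. Shende, *Sheaf quantization in Weinstein symplectic manifolds*, arXiv:2007.10154.

[Qu] D. Quillen, *On the cohomology and K-theory of the general linear groups over a finite field*, Ann. of Math. 96 (1972).

[Ro] R. Rouquier, *Dimensions of triangulated categories*, J. K-Theory 1 (2008).

[Ry] J. Rydholm, *Geometric realisations of type Ãₙ preprojective algebras in homological mirror symmetry*, arXiv:2601.12045.

[Sh] V. Shende, *An algebraic approach to the algebraic Weinstein conjecture*, arXiv:2101.03469.

[ST] V. Shende, A. Takeda, *Calabi–Yau structures on topological Fukaya categories*, arXiv:1605.02721.

[Wi] F. W. Wilson, *Smoothing derivatives of functions and applications*, Trans. Amer. Math. Soc. 139 (1969).
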